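\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ran}{ran}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
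\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title{The adiabatic theorem for lattice fermions\\ with power-law interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which power laws the adiabatic theorem for gapped ground states of interacting lattice fermions holds uniformly in the system size. Let few-body interactions decay like $r^{-\alpha}$ in dimension $d$. If $\alpha>3d/2$, a non-degenerate gapped ground state is followed to all orders in the adiabatic parameter. For $\alpha=3d/2$ we construct a smooth, uniformly gapped Hamiltonian for which the adiabatic approximation of a one-site observable is wrong by order one. If $\alpha>2d$, the superadiabatic theorem of Monaco and Teufel holds in operator norm, for every gapped part of the spectrum and with localized driving. Previous theorems required decay faster than any power.

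As an application we derive the adiabatic response formula for the current density for all $\alpha>3d/2$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of quantized charge transport in interacting systems \cite{NT,AS} starts from the assumption that a slowly driven system follows its gapped ground state. In a macroscopic system this can only be true for local observables and their densities, and the error must not grow with the volume. Bachmann, De Roeck, and Fraas \cite{BDF} proved the first theorem of this kind. Monaco and Teufel \cite{MT} extended it to fermions on a discrete $d$-dimensional torus of side $M$. They constructed an evolution $U_\sa$ that exactly follows a slightly deformed gapped subspace and approximates the true evolution $U$ in the sense that
\begin{equation}\label{intro}
\|U^*BU-U_\sa^*BU_\sa\|\le C\,\ep^m M^{\tilde d}.
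\end{equation}
Here $\ep$ is the adiabatic parameter, $m$ is arbitrary for smooth driving, $B$ is a sum of local terms, and $\tilde d$ is the dimension of the intersection of the supports of $B$ and of the driving. Their Hamiltonians have exponentially decaying interactions.

Many physical interactions decay only like a power $r^{-\alpha}$. The energy per site is bounded if $\alpha>d$, and we ask for which of these exponents the adiabatic theorem survives. We prove the following.
\begin{itemize}
\item For $\alpha>2d$ the bound \eqref{intro} holds as it stands, for every $m$.
\item For $\alpha>3d/2$ and few-body long-range terms, the adiabatic theorem holds to all orders for non-degenerate ground states. It also holds for locally indistinguishable ground states in large volumes.
\item For $\alpha\le 3d/2$ it fails even at leading order, although the gap stays open and all time derivatives are bounded.
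\end{itemize}

Two obstacles have to be overcome. The first is that the known estimates for the adiabatic expansion lose part of the decay exponent at each order. We show that there is no loss at all, for every $\alpha>d$. The second is that errors must be propagated over times of order $1/\ep$, and for $\alpha\le2d$ there is no polynomial light cone \cite{TGDLG}. Indeed, the couplings that reach into a cube of side $r$ from a distance $r$ can have total norm $r^{2d-\alpha}$. But as long as the cube is in a gapped ground state, only their fluctuations matter, and these have size $r^{3d/2-\alpha}$. This is the origin of the threshold. At and below it, one rare excitation can start an avalanche that draws its energy from the driving and covers a superpolynomial volume.

\medskip

We now comment on related work. The results of \cite{BDF,MT} were extended to perturbations that close the gap \cite{T} and to infinite systems with a bulk gap \cite{HT}. Stretched-exponential errors for analytic driving and exponentially decaying interactions were obtained in \cite{BMY}. To our knowledge, the weakest decay assumption so far is that of Becker, Teufel, and Wesle \cite{BTW}, namely decay faster than any power. They suggest that this class is optimal for a theorem to all orders. Our results show that it is not when the gap stays open; we do not treat their infinite systems and gap-closing perturbations. Teufel and Wessel \cite{TW} constructed the spectral flow for two-body exponents $\alpha>3d+1$. They left the adiabatic theorem aside because the available bounds would require very high powers. Static stability results for power laws can be found in \cite{WH,Li}.

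The algebra of our expansion is that of \cite{BDF,MT}, and the local inverse of the Liouvillian goes back to \cite{HW,BMNS}. Splitting an interaction at a time-dependent range is the method of \cite{FGCG,MKN,EMNY}. Tree bounds for multi-commutators appear in \cite{BP}, and our doubling argument is modeled on a trick from the theory of Banach algebras \cite{Br}. We separate positive and negative frequencies as in \cite{HK}. A square-root gain from fluctuations also underlies Frobenius light cones \cite{CL}. The recursion in our counterexample is inspired by the state transfer protocol of \cite{TGDLG}, which is subject to neither a gap nor slow driving.

\medskip

Section~\ref{sec:frame} fixes the framework and Section~\ref{sec:thm} states the results. Section~\ref{sec:cur} derives the response formula. The expansion is constructed in Section~\ref{sec:exp}, the adiabatic theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:counter} contains the counterexample. The appendices prove the locality estimates and do not rely on the proofs in the main text.

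\section{The mathematical framework}\label{sec:frame}

Let $\Lambda=(\Z/M\Z)^d$, with $\ell^\infty$-distance $|x-y|$. We write $X_r:=\{y\,|\,\dist(y,X)\le r\}$, so that $|X_r|\le(2r+1)^d|X|$. Each site carries a fixed finite number of fermionic orbitals. The creation and annihilation operators at sites in $X$ generate the algebra $\cA_X$ on Fock space, and $\cA_X^+$ is its even part.

An interaction assigns to each non-empty $X\subset\Lambda$ an element $\Phi(X)\in\cA_X^+$. Conservation of the particle number is not required. For non-empty $L\subset\Lambda$ put
\[
\rho_L(X):=1+\max\Big\{\diam X,\ \max_{x\in X}\dist(x,L)\Big\},\qquad
\|\Phi\|_{\sigma,n,L}:=\sup_{x}\sum_{X\ni x}|X|^n\rho_L(X)^\sigma\|\Phi(X)\| .
\]
We omit $L$ when $L=\Lambda$, which means no localization. The function $\rho_L$ is monotone under inclusion, and
\begin{equation}\label{rho}
\rho_L(X\cup Y)\le\rho_L(X)+\diam Y,\qquad |X\cup Y|\le|X|\,|Y|\qquad\text{if }X\cap Y\neq\emptyset .
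\end{equation}
For an even operator $A$, let $\|A\|_{\sigma,n,L}$ be the infimum of $\|\Phi\|_{\sigma,n,L}$ over all interactions with $A=\sum_X\Phi(X)$. This is a norm. For self-adjoint $A$ the interaction may be taken self-adjoint.

Operators, interactions, and the set $L$ may depend on $M$ and on $\ep\in(0,1]$. A family $A(t)$ belongs to $\cL_{\sigma,L}$ if, for every $n$, the norm $\|A(t)\|_{\sigma,n,L}$ is bounded uniformly in $M$, $\ep$, and $t$. Constants denoted by $C$ are uniform in the same sense.

A two-site interaction with $\|\Phi(\{x,y\})\|\le C(1+|x-y|)^{-\alpha}$ defines an element of $\cL_\sigma$ for every $\sigma<\alpha-d$. Thus
\[
\alpha>d,\quad\alpha>\tfrac{3d}2,\quad\alpha>2d\qquad\text{correspond to}\qquad\sigma>0,\quad\sigma>\tfrac d2,\quad\sigma>d .
\]
The Hamiltonians of \cite{MT} lie in $\cL_\sigma$ for all $\sigma$.

Let $\E_Y$ be the trace-preserving conditional expectation onto $\cA_{\Lambda\setminus Y}$, see \cite{AM}. It is a contraction, preserves parity, commutes with left and right multiplication by $\cA_{\Lambda\setminus Y}$, and satisfies $\E_Y\E_{Y'}=\E_{Y\cup Y'}$. Put $D_Y:=1-\E_Y$ and $D_x:=D_{\{x\}}$. Telescoping, and the identity $[\Psi,A]=[\Psi,D_XA]$ for $\Psi\in\cA_X^+$, give
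\begin{equation}\label{basic}
\|D_YA\|\le\sum_{y\in Y}\|D_yA\|,\qquad
\|[G,A]\|\le2\|G\|_{\beta,0,L}\sum_x\frac{\|D_xA\|}{(1+\dist(x,L))^{\beta}}
\end{equation}
for all $A\in\cA_\Lambda$, even $G$, and $\beta\ge0$.

\section{Adiabatic theorems}\label{sec:thm}

Fix $T>0$ and consider $H(t)=\sum_X\Phi_H(t,X)$ for $t\in[-T,T]$.

\medskip
\noindent{\bf (A1)$_{\sigma,N,L}$ Decay and smoothness.} {\em The interaction $\Phi_H$ is self-adjoint and $N+1$ times continuously differentiable. For every $n$, the norms $\|\Phi_H(t)\|_{\sigma,n}$ and $\|\Phi_H^{(j)}(t)\|_{\sigma,n,L}$, $1\le j\le N+1$, are uniformly bounded.}

\medskip
\noindent{\bf (A2) Uniform gap.} {\em There is a continuous family $P_*(t)$ of spectral projections of $H(t)$. The corresponding part of the spectrum has distance at least $g>0$ from the rest, with $g$ independent of $M$, $\ep$, and $t$.}

\medskip
For the theorem on ground states we need two more assumptions. The first says that the slowest decaying terms involve boundedly many sites. The usual Hamiltonians with hopping and pair interactions satisfy it with $k_0=2$.

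\medskip
\noindent{\bf (A3) Few-body tails.} {\em For some fixed $k_0$,
$\ \sup_x\sum_{X\ni x,\ |X|>k_0}\rho(X)^{\sigma+d/2}\|\Phi_H(t,X)\|\le C$.}

\medskip
\noindent{\bf (A4) Ground states.} {\em The projection $P_*(t)$ belongs to the bottom of the spectrum, and one of the following holds.
\begin{itemize}
\item[(i)] It has rank one.
\item[(ii)] Its part of the spectrum has width at most a fixed $\delta<g$, and its states are locally indistinguishable: for each $n$, $\|P_*AP_*-\omega_*(A)P_*\|\to0$ as $M\to\infty$, uniformly in $t$ and in $A\in\cA_X$ with $|X|\le n$, $\|A\|\le1$.
\end{itemize}
Here $\omega_*(A):=\operatorname{tr}(P_*A)/\operatorname{tr}P_*$.}

\medskip
The true evolution solves $\I\ep\,\partial_tU(t,s)=H(t)U(t,s)$ with $U(s,s)=1$. Proposition~\ref{prop:exp} below provides self-adjoint $S,K\in\cL_{\sigma,L}$. Let $U_{\rm a}$ be the evolution generated in the same way by $H+\ep K$, and put
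\[
V:=\e^{\I\ep S},\qquad U_\sa(t,s):=V(t)U_{\rm a}(t,s)V(s)^*,\qquad P_\sa:=VP_*V^* .
\]
Then $U_\sa(t,s)P_\sa(s)=P_\sa(t)U_\sa(t,s)$ exactly. The quantity to be estimated is
\[
\cE_{t,s}(O):=U(s,t)\,O\,U(t,s)-U_\sa(s,t)\,O\,U_\sa(t,s).
\]

\begin{theorem}[Adiabatic theorem for ground states]\label{thm:gs}
Let $\sigma>d/2$, $m\in\N$, and
\[
N+1\ge(2m+2d+2)\,\frac{2\sigma+d}{2\sigma-d}.
\]
Assume (A1)$_{\sigma,N,\Lambda}$ and (A2)--(A4). Then, for all $X\subset\Lambda$, $O\in\cA_X$, and $s,t\in[-T,T]$,
\begin{equation}\label{gs}
\|P_\sa(s)\,\cE_{t,s}(O)\,P_\sa(s)\|\le C\,\ep^m\,|X|\,\|O\| .
\end{equation}
In case (i) of (A4) this holds for all $M$. In case (ii) it holds for $M\ge M_0(\ep)$.
\end{theorem}

The next theorem shows that the condition on $\sigma$ cannot be relaxed.

\begin{theorem}[Failure at the threshold]\label{thm:fail}
For every $d\ge1$ there are sequences $M_h\to\infty$ and $\ep_h\to0$, and number-conserving Hamiltonians $H(t)$ on the tori of side $M_h$, with the following properties.
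\begin{itemize}
\item[\rm(a)] (A1)$_{d/2,N,\Lambda}$ holds for every $N$, and (A2), (A3), (A4)(i) hold with $g=1/2$ and $k_0=2$. The Hamiltonian is the sum of a part lying in $\cL_\sigma$ for all $\sigma$ and of two-site terms bounded by $C(1+|x-y|)^{-3d/2}$. The same is true of each time derivative.
\item[\rm(b)] $H(t)$ equals a fixed finite-range Hamiltonian $H_0$ for $t\notin(0,1)$.
\item[\rm(c)] There is a one-site projection $O$ that annihilates the ground state $\Omega$ of $H_0$, while for $\ep=\ep_h$
\[
\lim_{h\to\infty}\langle U(1,0)\Omega,\,O\,U(1,0)\Omega\rangle=1 .
\]
\end{itemize}
\end{theorem}

For faster decay, neither (A3) nor (A4) is needed, and the estimate holds on the whole Fock space.

\begin{theorem}[Superadiabatic theorem]\label{thm:norm}
Let $\sigma>d$, $0\le\beta\le\sigma$, $m\in\N$, and $N\ge m+(d+\beta)\frac{\sigma+1}{\sigma-d}$. Assume (A1)$_{\sigma,N,L}$ and (A2). Then, for all $X\subset\Lambda$, $O\in\cA_X$, and $s,t\in[-T,T]$,
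\begin{equation}\label{norm}
\|\cE_{t,s}(O)\|\le C\,\ep^m\,\|O\|\sum_{x\in X}(1+\dist(x,L))^{-\beta}.
\end{equation}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Both estimates can be summed over the terms of an extensive observable $B$. From \eqref{gs} we get the bound $C\ep^m|\Lambda|\,\|B\|_{0,0}$. Now let $L$ and $L_B$ be coordinate planes that constrain disjoint sets of $c$ and $c_B$ directions. Then \eqref{norm} with $\beta=\sigma$ gives
\[
\|\cE_{t,s}(B)\|\le C\,\ep^m\,M^{d-c-c_B}\,\|B\|_{\sigma,0,L_B}.
\]
This is the estimate of \cite[Theorem 3.2]{MT}, now for all $\sigma>d$. We use more time derivatives than \cite{MT} and have not tried to minimize their number.
\item In Theorem~\ref{thm:fail} we have $P_\sa=P_*$ at $t=0$ and $t=1$. Hence \eqref{gs} fails for every $\sigma\le d/2$ and every $N$, even with $o(1)$ in place of $\ep^m$. The example is not translation invariant, and its rapidly decaying part contains weak many-body terms. It limits the general theorem and says nothing about particular models, such as a $1/r^3$ interaction in the plane.
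\item We do not know whether the operator norm bound \eqref{norm} extends to $d/2<\sigma\le d$, or whether (A3) and (A4) can be dropped in that range.
\end{enumerate}
\end{remarks}

The expansion itself exists for all summable power laws, including those for which the adiabatic theorem fails.

\begin{proposition}\label{prop:exp}
Let $\sigma>0$, $N\ge1$, and assume (A1)$_{\sigma,N,L}$ and (A2). There are self-adjoint $A_\mu,K_\mu,R\in\cL_{\sigma,L}$ such that, with $S=\sum_{\mu=1}^N\ep^{\mu-1}A_\mu$ and $K=\sum_{\mu=1}^N\ep^{\mu-1}K_\mu$, we have $U_{\rm a}(t,s)P_*(s)=P_*(t)U_{\rm a}(t,s)$ and
\begin{equation}\label{saeq}
\I\ep\,\partial_tU_\sa(t,s)=\big(H(t)+\ep^{N+1}R(t)\big)U_\sa(t,s).
\end{equation}
If $H^{(j)}(t')=0$ for $1\le j\le N$, then $S(t')=0$. If $P_*$ has rank one and $\varphi_0,\varphi_1,\dots$ is an orthonormal eigenbasis with eigenvalues $E_n$ and with $\varphi_0\in\ran P_*$ differentiable, then
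\begin{equation}\label{A1}
A_1\varphi_0=\sum_{n>0}\frac{\langle\varphi_n,\dot\varphi_0\rangle}{E_n-E_0}\,\varphi_n .
\end{equation}
\end{proposition}

\section{Adiabatic currents}\label{sec:cur}

\begin{corollary}
Assume the hypotheses of Theorem~\ref{thm:gs} with $m=2$ and (A4)(i), and let $H^{(j)}(0)=0$ for $1\le j\le N$. Let $\psi(t)=U(t,0)\varphi_0(0)$. For every even self-adjoint $B$,
\[
\bigg|\langle\psi,B\psi\rangle-\langle\varphi_0,B\varphi_0\rangle+2\ep\,\mathrm{Im}\sum_{n>0}\frac{\langle\varphi_0,B\varphi_n\rangle\langle\varphi_n,\dot\varphi_0\rangle}{E_n-E_0}\bigg|\le C\ep^2\,|\Lambda|\,\|B\|_{0,1}
\]
at every time $t\in[-T,T]$.
\end{corollary}

\begin{proof}
Let $O\in\cA_X$ be self-adjoint. Since $S(0)=0$, Theorem~\ref{thm:gs} shows that $\langle\psi,O\psi\rangle$ and $\langle\varphi_0,V^*OV\varphi_0\rangle$ differ by at most $C\ep^2|X|\|O\|$. Taylor's formula and Corollary~\ref{cor:local} give
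\[
\|V^*OV-O+\I\ep[A_1,O]\|\le C\ep^2|X|^2\|O\|.
\]
Insert \eqref{A1} and sum over the terms of $B$.
\end{proof}

Suppose that the hopping has finite range and that the density-density interaction decays like $r^{-\alpha}$. Then the current operator $J$ has finite range. If the ground state carries no persistent current, the choice $B=J$ and division by $\ep|\Lambda|$ give the formula of Niu and Thouless \cite{NT} for the current density. Its error is $O(\ep)$ uniformly in the volume whenever $\alpha>3d/2$.

\section{The adiabatic expansion: Proof of Proposition~\ref{prop:exp}}\label{sec:exp}

By Appendix~\ref{app:B}, the space $\cL_{\sigma,L}$ is stable under commutators with elements of $\cL_\sigma$, and under conjugation by $\e^{\I Z}$ for self-adjoint $Z\in\cL_\sigma$. Appendix~\ref{app:C} provides a linear map $\cI$, depending on $H(t)$, with three properties.
\begin{itemize}
\item[(I1)] It preserves self-adjointness and commutes with left and right multiplication by $P_*$.
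\item[(I2)] If $A$ is off-diagonal with respect to $P_*$, then $\cI([H,A])=[H,\cI(A)]=\I A$.
\item[(I3)] If $A$ and its first $j\le N+1$ derivatives lie in $\cL_{\sigma,L}$, the same is true of $\cI(A)$.
\end{itemize}

Put $Z:=\ep S$ and $Y:=\I[H,Z]+\ep\dot Z$. Differentiating the definition of $U_\sa$ shows that its generator is $H+V(\ep K-\Xi)V^*$, where
\begin{align*}
\Xi&:=V^*HV-H-\I\ep V^*\dot V=\int_0^1\e^{-\I\lambda Z}Y\e^{\I\lambda Z}\,\dd\lambda\\
&=\sum_{j=0}^{N-1}\frac{(-\I\ad_Z)^jY}{(j+1)!}+\int_0^1\frac{(1-\lambda)^N}{N!}\,\e^{-\I\lambda Z}\big((-\I\ad_Z)^NY\big)\e^{\I\lambda Z}\,\dd\lambda .
\end{align*}
Collect the explicit powers of $\ep$:
\[
\Xi=\sum_{\mu=1}^N\ep^\mu\big(\I[H,A_\mu]+Q_\mu\big)+\ep^{N+1}\tilde R .
\]
Here $Q_1=0$, and $Q_\mu$ is a Lie polynomial in $H$ and in the $A_\nu,\dot A_\nu$ with $\nu<\mu$. Each of its monomials contains some $A_\nu$ or $\dot A_\nu$. Define
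\[
A_1:=\cI(\cI(\dot H)),\qquad A_\mu:=\cI(Q_\mu)\quad(\mu\ge2),\qquad K_\mu:=\I[H,A_\mu]+Q_\mu .
\]
By induction and (I3), $A_\mu$ and its first $N+1-\mu$ derivatives lie in $\cL_{\sigma,L}$. Hence so do $K_\mu$ and $R:=-V\tilde RV^*$, and \eqref{saeq} holds.

By (I1) and (I2), $[K_\mu,P_*]=0$ for $\mu\ge2$. Differentiating $[H,P_*]=0$ and using that $\dot P_*$ is off-diagonal, we also get
\[
[K_1,P_*]=-\cI([\dot H,P_*])=\cI([H,\dot P_*])=\I\dot P_* .
\]
So $\I\ep\dot P_*=[H+\ep K,P_*]$, which is the intertwining property.

If the first $N$ derivatives of $H$ vanish at $t'$, the same induction gives $A_\mu^{(j)}(t')=0$ for $j\le N-\mu$. Finally, \eqref{Idef} gives $\langle\varphi_0,A_1\varphi_0\rangle=0$ and, for $n>0$,
\[
\langle\varphi_n,A_1\varphi_0\rangle=-\frac{\langle\varphi_n,\dot H\varphi_0\rangle}{(E_n-E_0)^2}=\frac{\langle\varphi_n,\dot\varphi_0\rangle}{E_n-E_0}.
\]
This proves \eqref{A1}.\qed

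\section{Proof of the adiabatic theorems}\label{sec:proof}

Duhamel's formula and \eqref{saeq} give, for every operator $A$,
\begin{equation}\label{duh}
\|\cE_{t,s}(A)\|\le\ep^N\Big|\int_s^t\big\|[R(t'),U(t',t)AU(t,t')]\big\|\,\dd t'\Big| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Estimate the commutator in \eqref{duh} by \eqref{basic}, and apply Lemma~\ref{lem:poly} with duration at most $2T/\ep$. This gives \eqref{norm} with the power $\ep^{N-(d+\beta)(\sigma+1)/(\sigma-d)}\le\ep^m$.
\end{proof}

We turn to Theorem~\ref{thm:gs} and assume its hypotheses. Fix a unit vector $\chi(s)\in\ran P_\sa(s)$ and put $\chi(t):=U_\sa(t,s)\chi(s)$. For unit vectors and $Y\subset\Lambda$ define
\[
\mathrm t_Y(\phi,\chi):=\sup_{O\in\cA_Y,\,\|O\|\le1}|\langle\phi,O\phi\rangle-\langle\chi,O\chi\rangle|,\qquad
\mathrm b_Y(\phi,\chi):=\min_W\|\phi-W\chi\| ,
\]
where $W$ runs over the unitaries commuting with $\cA_Y$. As $\cA_Y$ is a full matrix algebra, Fock space factorizes and $\mathrm t_Y$ is the trace norm distance of the reduced states. Uhlmann's theorem \cite{U} states that $\mathrm b_Y^2=2-2\mathcal F$, where $\mathcal F$ is their fidelity. Together with the inequality $1-\mathcal F\le\mathrm t_Y/2$ of \cite{FvG} and the triangle inequality, this gives
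\begin{equation}\label{uhl}
\mathrm b_Y^2\le\mathrm t_Y\le2\,\mathrm b_Y .
\end{equation}

The main step shows that a region which agrees with $\chi$ is hardly disturbed during one microscopic unit of time, whatever the state outside it.

\begin{lemma}\label{lem:step}
Let $1\le\ell\le r$, $Y^+:=Y_{(k_0+1)r}$, $v:=|Y^+|$, and $|t_1-t_0|\le\ep$. In case (A4)(ii), let $M$ be sufficiently large depending on $r$. If $\mathrm t_{Y^+}(\phi,\chi(t_0))=0$, then $\mathrm t_Y\big(U(t_1,t_0)\phi,\chi(t_1)\big)\le C\Delta$, where
\[
\Delta:=v^{1/2}\ell^{-\sigma}+v\big(\ell^{-\sigma-d/2}+\e^{-r/\ell}+\ep^{N+1}\big).
\]
\end{lemma}

\begin{proof}
We use the norms $\cN_{p,X}$ of Corollary~\ref{cor:local}. For $t$ between $t_0$ and $t_1$, that corollary, \eqref{basic}, and \eqref{duh} give
\begin{equation}\label{duh1}
\|\cE_{t,t_0}(A)\|\le C\ep^{N+1}\cN_{1,X}(A)\qquad\text{for every non-empty }X .
\end{equation}

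\emph{Step 1: reduction to long few-body terms.} Let $O\in\cA_Y$ with $\|O\|\le1$, and put $\phi(t):=U(t,t_0)\phi$. Let $H^{\rm loc}$ be the sum of the terms of $H$ with $X\subset Y_r$ and $\diam X\le\ell$. Let $O(t)\in\cA_{Y_r}$ solve $\I\ep\dot O=[H^{\rm loc},O]$ with $O(t_1)=O$. We claim that
\begin{equation}\label{claim}
|\langle\phi(t),[H-H^{\rm loc},O(t)]\phi(t)\rangle|\le C\Delta .
\end{equation}
This implies that $\langle\phi(t_1),O\phi(t_1)\rangle$ is within $C\Delta$ of $\langle\phi,O(t_0)\phi\rangle=\langle\chi(t_0),O(t_0)\chi(t_0)\rangle$. The same then holds for the admissible choice $\phi=\chi(t_0)$. For that choice, \eqref{duh1} allows us to replace $U$ by $U_\sa$ at the cost $Cv\ep^{N+1}$. So the lemma follows from \eqref{claim}.

Lemma~\ref{lem:maj}(a) with $w(u)=\e^{u/\ell}$ gives $\sum_x\e^{\dist(x,Y)/\ell}\|D_xO(t)\|\le Cv$. The terms of $H-H^{\rm loc}$ with diameter at most $\ell$ lie at distance more than $r-\ell$ from $Y$. They therefore contribute at most $Cv\e^{-r/\ell}$ to \eqref{claim}. By (A3), the terms with $\diam X>\ell$ and $|X|>k_0$ contribute at most $Cv\ell^{-\sigma-d/2}$. It remains to treat the sum of the terms with $\diam X>\ell$, $|X|\le k_0$, and $X\cap Y_r\ne\emptyset$.

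\emph{Step 2: subtraction of the mean field.} Fix $t$. Each such $X$ misses one of the $k_0$ shells $Y_{(j+1)r}\setminus Y_{jr}$, $1\le j\le k_0$. Choose such a $j$, and put $X':=X\cap Y_{jr}$ and $X'':=X\setminus X'$. Then $X''$ is disjoint from $Y_r$, and $X'$ has distance more than $r$ from both $X''$ and $\Lambda\setminus Y^+$.

Expand $\Phi_H(t,X)$ into boundedly many terms $z\,b\,a$. Here $|z|\le\|\Phi_H(t,X)\|$, and $a\in\cA_{X'}$, $b\in\cA_{X''}$ are Majorana monomials of the same parity. Put $\omega(a):=\omega_*(V^*aV)$ and, summing over all $X$ and all their terms,
\[
G:=\sum z\,b\,(a-\omega(a)).
\]
The state $\omega$ vanishes on odd operators. Hence the subtracted terms have even $b$, they commute with $O(t)$, and $G$ is self-adjoint. The remaining contribution to \eqref{claim} is thus at most $2\|G\phi(t)\|$. Moreover,
\begin{equation}\label{Gsmall}
\|G\|_{0,0}\le C\ell^{-\sigma},\qquad\sum|z|\le Cv\ell^{-\sigma}.
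\end{equation}

\emph{Step 3: creation parts.} With the function $\theta$ of Appendix~\ref{app:C}, put
\[
c:=V\,\theta(\ad_H)(V^*aV)\,V^* .
\]
This operator has the parity of $a$, and $\cN_{1,X'}(c)\le C$ by Corollary~\ref{cor:local} and \eqref{filter}. Since $P_*$ belongs to the bottom of the spectrum, every operator $A$ satisfies $P_*\,\theta(\ad_H)(A)=0$ and $\theta(\ad_H)(A)\,P_*=(1-P_*)AP_*$. Therefore
\begin{equation}\label{create}
c^*\chi(t)=0,\qquad\|(a-\omega(a)-c)\chi(t)\|\le\|P_*V^*aVP_*-\omega(a)P_*\|\le Cr^{-\sigma}.
\end{equation}
In case (A4)(i) the middle expression vanishes. In case (ii), $V^*aV$ is within $Cr^{-\sigma}$ of an operator supported on $X'_r$, and local indistinguishability gives the last bound for large $M$.

Next we pass from $\chi(t)$ to $\phi(t)$. Suppose that $\cN_{1,X'}(A)\le C$. Then $A_0:=U(t_0,t)AU(t,t_0)$ obeys the same kind of bound, so it is within $Cr^{-\sigma}$ of $A_0':=\E_{\Lambda\setminus Y^+}A_0\in\cA_{Y^+}$. By hypothesis $\|A_0'\phi\|=\|A_0'\chi(t_0)\|$. With \eqref{duh1} we obtain
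\[
\|A\phi(t)\|\le\|A\chi(t)\|+C(r^{-\sigma}+\ep^{N+1}).
\]
We apply this to $c^*$ and to $a-\omega(a)-c$. In addition, $\|D_{X''}c^*\|\le Cr^{-\sigma}$, and $\E_{X''}c^*$ commutes or anticommutes with $b^*$. Hence $\|c^*b^*\phi(t)\|\le\|c^*\phi(t)\|+Cr^{-\sigma}$. For $G_+:=\sum z\,b\,c$ we conclude from \eqref{Gsmall} and \eqref{create} that
\[
\|(G-G_+)\phi(t)\|+\|G_+^*\phi(t)\|\le\Delta_0:=Cv\ell^{-\sigma}(r^{-\sigma}+\ep^{N+1}).
\]

\emph{Step 4: the fluctuation bound.} By \eqref{basic} and \eqref{Gsmall}, $\|[bc,G]\|\le C\ell^{-\sigma}$ for each term. So $\|[G_+^*,G]\|\le Cv\ell^{-2\sigma}$. Writing $\phi$ for $\phi(t)$, we have
\begin{align*}
\|G\phi\|^2&=\langle(G-G_+)\phi,G\phi\rangle+\langle G\phi,G_+^*\phi\rangle+\langle\phi,[G_+^*,G]\phi\rangle\\
&\le\Delta_0\|G\phi\|+Cv\ell^{-2\sigma}.
\end{align*}
Thus $\|G\phi\|\le\Delta_0+Cv^{1/2}\ell^{-\sigma}\le C\Delta$, because $r\ge\ell$ and $\sigma>d/2$. This proves \eqref{claim}.
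\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Choose times $s=t_0,t_1,\dots,t_n=t$ with steps of at most $\ep$ and $n\le C/\ep$. Put
\[
\psi_j:=U(t_j,s)\chi(s),\qquad Y^j:=X_{(n-j)(k_0+1)r},\qquad\mathrm b_j:=\mathrm b_{Y^j}(\psi_j,\chi(t_j)).
\]
Then $\mathrm b_0=0$. If $W$ attains $\mathrm b_j$, the vector $\phi=W\chi(t_j)$ agrees exactly with $\chi(t_j)$ on $Y^j$, and $\|\psi_{j+1}-U(t_{j+1},t_j)\phi\|=\mathrm b_j$. Lemma~\ref{lem:step} and \eqref{uhl} give $\mathrm b_{j+1}\le\mathrm b_j+C\Delta^{1/2}$, where $\Delta$ is evaluated at $v=|Y^0|$.

Let $\mu:=2m+2d+2$ and choose $\ell:=\ep^{-\mu/(\sigma-d/2)}$ and $r:=\ell/\ep$. Then $v\le C|X|\ep^{-2d}\ell^d$. By the assumption on $N$,
\[
\Delta\le C|X|\,\ep^{-2d}\Big(\ell^{d/2-\sigma}+\ell^d\big(\e^{-1/\ep}+\ep^{N+1}\big)\Big)\le C|X|\,\ep^{2m+2}.
\]
Hence $\mathrm t_X(\psi_n,\chi(t))\le2\mathrm b_n\le C|X|^{1/2}\ep^m$. This holds for every unit vector in $\ran P_\sa(s)$, and polarization gives \eqref{gs}.
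\end{proof}

\section{An avalanche at the threshold: Proof of Theorem~\ref{thm:fail}}\label{sec:counter}

A very weak resonant field creates a few excitations. These then multiply by a recursive protocol that leaves the ground state and the gap intact. The energy for the new excitations comes from a weak field acting on long ferromagnetic domains.

\subsection{The Hamiltonian}

For large $h\in\N$ put
\[
\kappa:=\lceil h^{1/4}\rceil,\quad J:=2^h,\quad q:=2^{h\kappa},\quad D:=q^2,\quad M_h:=DJ^h,\quad\ep:=\ep_h:=2^{-h\kappa^2},\quad\vartheta:=2^{-h^2/4}.
\]
Divide $\Lambda$ into $2^{dh^2}$ cubes of side $D$, called cells. Group them into nested cubes of side $DJ^i$, $0\le i\le h$, called $i$-blocks.

The protocol will have $n\le2^hh^3J^d$ rounds. Divide $[0,1]$ into $\nu:=5n+5$ equal time slots. Since $\nu\le2^{Ch}$, we have for every fixed $j$, as $h\to\infty$,
\begin{equation}\label{scales}
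\nu^j/q\to0,\qquad\ep\,(\nu DJ)^j\to0,\qquad\vartheta\,(\nu/\ep)^j\to0 .
\end{equation}

Take two orbitals per site, and put $b_x:=a_{x,1}^*a_{x,2}$ and $n_x:=b_x^*b_x$. All terms below commute with the particle number $\mathfrak N_x$ at each site. In the sector where all $\mathfrak N_x=1$, each site is a qubit, which we call on or off according to $n_x$.

In each cell select, along one line, \emph{emitters} $e_1,\dots,e_{n+1}$ and \emph{flags} $y_0,\dots,y_n$. Each flag $y_i$ is followed by a \emph{tail} $T_i$ of $q$ consecutive sites. With $x^-$ the predecessor of a tail site $x$, let
\[
H_0:=\sum_x(\mathfrak N_x-1)^2+\sum_{x\text{ not in a tail}}n_x+\sum_{x\text{ in a tail}}n_x(1-n_{x^-}).
\]
Its ground state $\Omega$ has all qubits off. If $\Pi_c$ projects onto the orthogonal complement of the all-off state of the cell $c$, then $H_0\ge\sum_c\Pi_c$. Note that when a flag is on, switching on its entire tail costs no energy.

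We add the field $f(t)\sum_{x\text{ in a tail}}n_x$, where $0\le f\le1/q$ and $|f^{(j)}|\le C_j\nu^j/q$. We also add pulses. Fix $0\le\xi\in C_c^\infty(0,1)$ with integral one. A pulse $G$ in the slot $[a/\nu,(a+1)/\nu]$ is the term $\ep\nu\,\xi(\nu t-a)\,G$. If $G$ commutes with the rest of the Hamiltonian, the pulse contributes the factor $\e^{-\I G}$ to the evolution.

In the first slot, $f=0$ and we apply the seed pulse $\vartheta\sum_c(\e^{-\I t/\ep}b_{y_0}^*+\text{h.c.})$. Then come the rounds $r=1,\dots,n$. In each cell let
\[
A_r:=\sum_{i<r}n_{y_i}\prod_{j<i}(1-n_{y_j})\prod_{x\in T_i}b_x^* .
\]
This operator switches on the tail of the first flag that is on. Round $r$ occupies five slots.
\begin{enumerate}
\item Apply the pulse $\frac\pi4\sum_c(A_r+A_r^*)$.
\item Raise $f$ from $0$ to $1/q$.
\item Apply the pulse $\frac\pi2\sum_c(A_r^*b_{e_r}^*+\text{h.c.})$.
\item Lower $f$ to $0$.
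\item Apply a transmission pulse. It is specified by a level $i$ and a non-zero $p\in\Z/J^d\Z$. Label the $(i-1)$-blocks $Q$ inside each $i$-block by $\Z/J^d\Z$. Each contains $m:=J^{d(i-1)}$ cells. The pulse is
\[
\frac{1}{6m^{3/2}}\sum_Q\big(S_Q^-S_{Q+p}^++\text{h.c.}\big),\qquad S_Q^-:=\sum_{c\subset Q}b_{e_r},\qquad S_Q^+:=\sum_{c\subset Q}b_{y_r}^* .
\]
\end{enumerate}
The order of the rounds is defined recursively. The list $\mathcal P_0$ is empty. The list $\mathcal P_i$ consists of $\mathcal P_{i-1}$, then a batch of $h^3$ rounds of type $(i,p)$ for each $p\ne0$, and then $\mathcal P_{i-1}$ again. We run $\mathcal P_h$, which has at most $2^hh^3J^d$ rounds.

The last four slots are a read-out. They consist of steps 1--4 with $r=n+1$ and with $\pi/2$ in place of $\pi/4$. Outside $(0,1)$ we set $H=H_0$, so (b) holds.

\subsection{Decay and gap}

By \eqref{scales}, the field, the seed, and the pulses within cells lie in $\cL_\sigma$ for all $\sigma$, and so does each of their derivatives.

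In a transmission pulse each site has at most $m$ partners, at distances less than $DJ^i$. We have
\[
m^{-3/2}(DJ^i)^{3d/2}=(DJ)^{3d/2},\qquad m\cdot m^{-3/2}(DJ^i)^{d/2}=(DJ)^{d/2}.
\]
The $j$-th time derivative carries a prefactor of at most $C_j\ep\nu^{j+1}$. So \eqref{scales} gives both the pointwise decay with exponent $3d/2$ and the bounds in $\cL_{d/2}$. This proves (A1) and (A3).

In the first slot, $H$ is a sum of commuting cell Hamiltonians. Each differs from its part of $H_0$ by at most $1/4$ in norm, so the ground state is unique with gap at least $1/2$.

In the other slots $H\Omega=0$, and the field is non-negative. Each cell term in steps 1 and 3 has norm at most $\pi/2$ and annihilates the all-off state of its cell. For step 5 we use $b_eb_y^*+b_e^*b_y\ge-n_e-n_y$ and $n_x\le\Pi_c$ for $x\in c$. Thus every pulse $G$ satisfies $G\ge-C\sum_c\Pi_c$. Since $\ep\nu\to0$, we get $H\ge\frac12\sum_c\Pi_c$ for large $h$. This proves (a).

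\subsection{The dynamics}

The flag $y_r$ is changed only in step 5 of round $r$, and $y_0$ only by the seed. Afterwards $n_{y_r}$ commutes with the Hamiltonian. We may therefore measure each flag as soon as it is written, without changing the law of the final read-out. Used emitters are never coupled to anything again. Call a cell \emph{infected} if one of its flags is on. An infected cell stays infected.

The seed is resonant and switches on each $y_0$ independently with probability $\sin^2\vartheta$. Since $2^{dh^2}\vartheta^2\to\infty$, some cell is infected with probability tending to one.

At the start of round $r$, all tails and all sites $e_r,y_r$ are off. The pulses in steps 1 and 3 commute with the rest of the Hamiltonian, because a tail that is on has energy $qf=0$ in step 1 and $qf=1$ in step 3. In an uninfected cell they do nothing. In an infected cell, step 1 creates two branches of equal weight, with one tail off or on. Step 3 converts the second branch into the one with the tail off and $e_r$ on.

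The energy difference of the two branches does not depend on the cell or on the flags. So before step 5 all tails are off again, and $e_r$ is in the state
\[
\zeta=2^{-1/2}\big(|\text{off}\rangle+\e^{\I\varphi}|\text{on}\rangle\big),
\]
with the same $\varphi$ in all infected cells.

The transmission pulse commutes with $H_0$ on the invariant subspace where the tails are off. Its terms for different $Q$ act on disjoint qubits. Suppose that all cells of $Q$ are infected. Let $\psi$ be the product of $\zeta^{\otimes m}$ with the state in which the flags $y_r$ in $Q+p$ are off, and let $G=S_Q^-S_{Q+p}^++\text{h.c.}$ Then $G\psi$ has exactly one of these flags on, and
\[
\tfrac12m^{3/2}\le\|G\psi\|\le m^{3/2},\qquad\|G^2\psi\|\le3m^3 .
\]
The lower bound uses $|\langle\zeta^{\otimes m},S_Q^-\zeta^{\otimes m}\rangle|=m/2$. The last bound uses $\|S_Q^-\|\le m$, and that $S_{Q+p}^+$ and its adjoint have norms at most $\sqrt{2m}$ and $\sqrt m$ on states with one flag on.

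For $\lambda=m^{-3/2}/6$, the component of $\e^{-\I\lambda G}\psi$ with some flag on therefore has norm at least
\[
\lambda\|G\psi\|-\tfrac12\lambda^2\|G^2\psi\|\ge\tfrac1{12}-\tfrac1{24}=\tfrac1{24}.
\]
So, whatever happened earlier, $Q+p$ contains an infected cell after this round with probability at least $1/576$.

Say that a batch \emph{fails} at $Q$ if $Q$ is fully infected at its start and $Q+p$ has no infected cell at its end. The probability that any batch fails anywhere is at most
\[
n\,2^{dh^2}\,(1-1/576)^{h^3}\to0 .
\]
If no batch fails, then $\mathcal P_i$ fully infects every $i$-block that contains an infected cell at its start. This follows by induction on $i$. The first $\mathcal P_{i-1}$ fills one sub-block, the batches infect a cell in every other sub-block, and the second $\mathcal P_{i-1}$ fills them all.

Hence all cells are infected at the end with probability tending to one. The read-out switches on $e_{n+1}$ in every infected cell, so (c) holds with $O=n_{e_{n+1}}$ in any cell.\qed

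\appendix

\section{Propagation bounds for summable interactions}\label{app:A}

In the appendices, time is measured in microscopic units. A \emph{propagator} of duration $t$ is a solution operator of $\dot A=-\I[G(\cdot),A]$ over an interval of length $t$, run in either direction. Here $G$ is given by a continuous self-adjoint interaction $\Phi$. All Heisenberg evolutions above are of this form, and so is conjugation by $V$. Throughout, $\sigma>0$ and
\[
\eta:=\frac d{d+\sigma},\qquad\gamma:=\log_2(1+\eta)<1 .
\]

For $\bx\in\Lambda^k$ put $D_\bx:=D_{x_1}\cdots D_{x_k}$. For $b\subset\{1,\dots,k\}$, let $\bx_b$ be the corresponding subtuple. In unions and diameters, a tuple stands for the set of its entries. If $\Psi\in\cA_X^+$ and $b=\{i\,|\,x_i\in X\}$, then $D_{\bx_{b^c}}$ commutes with $\ad_\Psi$, and so
\begin{equation}\label{Dcomm}
\|D_\bx[\Psi,A]\|\le2^{|b|+1}\|\Psi\|\sum_{y\in X}\|D_{(y,\bx_{b^c})}A\| .
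\end{equation}

Fix $p\in\N$. A \emph{majorant} of a propagator $\tau$ is a family of kernels $F_j:\Lambda^j\times\Lambda\to[0,\infty)$, $1\le j\le p$, symmetric in the first $j$ variables, such that
\begin{equation}\label{maj}
\|D_\bx\tau A\|\le\sum_\pi\sum_{\by\in\Lambda^\pi}\prod_{b\in\pi}F_{|b|}(\bx_b,y_b)\,\|D_\by A\|
\end{equation}
for all $A$, $1\le k\le p$, and $\bx\in\Lambda^k$. Here $\pi$ runs over the partitions of $\{1,\dots,k\}$.

The right-hand side is the chain rule for the polynomials in commuting variables $(u_x)_{x\in\Lambda}$ given by
\[
g_A(u):=\sum_{k=1}^p\frac1{k!}\sum_\bx\|D_\bx A\|\,u_{x_1}\cdots u_{x_k},\qquad
F(u)_y:=\sum_{j=1}^p\frac1{j!}\sum_\bx F_j(\bx,y)\,u_{x_1}\cdots u_{x_j}.
\]
That is, \eqref{maj} says that $g_{\tau A}\le g_A\circ F$ coefficientwise up to degree $p$. Hence, if $F,F'$ are majorants of $\tau,\tau'$, then $F'\circ F$ is a majorant of $\tau\tau'$. Its kernels are given by the right-hand side of \eqref{maj}, with $F'_{|\pi|}(\by,z)$ in place of $\|D_\by A\|$.

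A \emph{weight} is a non-decreasing function $w$ with $w(0)=1$ and $w(a+b)\le w(a)w(b)$. Let $|F_j|_w$ be the largest value of $\sum w(\diam(\bx,y))F_j(\bx,y)$ when one of the $j+1$ variables is fixed and the others are summed. If kernels are contracted along a tree, this norm of the result is at most the product of their norms. To see this, sum from the leaves towards the fixed variable.

\begin{lemma}\label{lem:maj}
Let $w$ be a weight, and let $\tau$ be a propagator of duration $t$ whose interaction satisfies $\sup_x\sum_{X\ni x}|X|^pw(\diam X)\|\Phi(X)\|\le C_0$ at all times.
\begin{itemize}
\item[\rm(a)] There is a majorant with $|F_j|_w\le\e^{Ct}$ for all $j\le p$, where $C=C(p,C_0)$.
\item[\rm(b)] If $w(u)=(1+u)^\sigma(1+u/\ell)^q$ with $q\ge0$ and $1\le\ell\le\infty$, there is a majorant with $|F_j|_w\le C\e^{Ct^\gamma}$ for all $j\le p$, where $C$ does not depend on $\ell$.
\end{itemize}
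\end{lemma}

\begin{proof}
(a) Let $A(t)$ be the evolved operator. The terms of $\Phi$ that do not meet $\bx$ commute with $D_\bx$ and generate isometries. For the other terms we use \eqref{Dcomm}. With
\[
J_j(\bx,y):=2^{j+1}\sum_{X\supset\bx\cup\{y\}}\|\Phi(X)\|,\qquad|J_j|_w\le2^{j+1}C_0,
\]
this gives, in integrated form,
\[
\frac{\dd}{\dd t}\|D_\bx A(t)\|\le\sum_{b\ne\emptyset}\sum_yJ_{|b|}(\bx_b,y)\,\|D_{(y,\bx_{b^c})}A(t)\| .
\]
This is a closed linear system with non-negative coefficients. So $g_{A(t)}$ is bounded coefficientwise by the solution of $\partial_tg=\sum_yJ(u)_y\,\partial_{u_y}g$ with initial value $g_A$.

Let $F(u)_z$ be the solution with initial value $u_z$. By the chain rule, the solution with initial value $g_A$ is $g_A\circ F$. Hence $F$ is a majorant. Each term in the equation for $F$ contracts one $J_i$ with one $F_j$, so Gr\"onwall's lemma gives $\sum_j|F_j|_w\le\e^{Ct}$.

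(b) We first show that a majorant can be capped. Given $r\ge0$, replace $F_1(x,y)$ by $2$ whenever $|x-y|\le r$, and leave all other values unchanged. We claim that the result $\tilde F$ is again a majorant.

Let $B_i$ be the ball of radius $r$ about $x_i$, and write
\[
A=\sum_{I\subset\{1,\dots,k\}}A_I,\qquad A_I:=\prod_{i\in I}D_{B_i}\prod_{i\notin I}\E_{B_i}\,A .
\]
Use $\|D_\bx\tau A_I\|\le2^{|I|}\|D_{\bx_{I^c}}\tau A_I\|$, and apply \eqref{maj} to $\bx_{I^c}$. If $I^c$ is empty, use $\|\tau A_I\|=\|A_I\|$ instead. Now $D_\by A_I=0$ if some entry of $\by$ lies in a ball $B_i$ with $i\notin I$. In any case,
\[
\|D_\by A_I\|\le\sum_{\mathbf z\in\prod_{i\in I}B_i}\|D_{(\mathbf z,\by)}A\| .
\]
The resulting terms are those of \eqref{maj} for $\tilde F$ in which $I$ is exactly the set of singleton blocks $\{i\}$ with $y_{\{i\}}\in B_i$. Summing over $I$ proves the claim.

Suppose now that every propagator of duration at most $2^\nu$ has a majorant with $|F_j|_w\le m_{j,\nu}$, where $m_{j,\nu}\ge1$. By (a) this holds for $\nu=0$. Write $m=m_{1,\nu}$, and cap at the radius $r$ defined by $(1+r)^dw(r)=m$. Denoting by $|\cdot|_1$ the norm with weight $1$, we get
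\[
|\tilde F_1|_w\le Cm,\qquad|\tilde F_1|_1\le2(2r+1)^d+m/w(r)\le C(1+r)^d\le Cm^\eta .
\]
Compose two capped majorants. Since $w(a+b)\le C(w(a)+w(b))$, the weight needs to be put on only one of the two first-order kernels. So we may take $m_{1,\nu+1}=Cm_{1,\nu}^{1+\eta}$, and then $\log m_{1,\nu}\le C(1+\eta)^\nu$.

For $j\ge2$, each term of the composition contains at most $j+1$ kernels, and at most one of them has order $j$. So we may take
\[
m_{j,\nu+1}=C\,m_{j,\nu}\max_{i<j}m_{i,\nu}^{\,j+1}.
\]
Induction on $j$ gives $\log m_{j,\nu}\le C(1+\eta)^\nu=C2^{\nu\gamma}$.
\end{proof}

\begin{corollary}\label{cor:local}
For non-empty $Y\subset\Lambda$ and $p\ge0$ put
\[
\cN_{p,Y}(A):=\|A\|+\sum_{k=1}^p\sum_{\bx\in\Lambda^k}\big(1+\max_i\dist(x_i,Y)\big)^\sigma\|D_\bx A\| .
\]
Then $\cN_{p,Y}(A)\le C|Y|^p\|A\|$ for $A\in\cA_Y$. For every $A$,
\[
\cN_{p,Y}([G,A])\le C\|G\|_{\sigma,p}\,\cN_{p+1,Y}(A),\qquad\cN_{p,Y}(\tau A)\le C\e^{Ct^\gamma}\cN_{p,Y}(A),
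\]
where $\tau$ is a propagator of duration $t$ with $\|\Phi\|_{\sigma,p}\le C_0$.
\end{corollary}

\begin{proof}
The first bound holds because $D_xA=0$ for $x\notin Y$. The second follows from \eqref{Dcomm}, since at most $C|X|^p$ tuples $\bx$ correspond to given $X$ and $\bx_{b^c}$. The third follows from \eqref{maj} and Lemma~\ref{lem:maj}(b) with $\ell=\infty$. In the last two, the weight is distributed by the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\sigma>d$, $0\le\beta\le\sigma$, and $t\in\N$. A propagator $\tau$ of duration at most $t$ with $\|\Phi\|_{\sigma,1}\le C_0$ satisfies
\[
\sum_x\frac{\|D_x\tau O\|}{(1+\dist(x,L))^\beta}\le C\,t^{(d+\beta)\frac{\sigma+1}{\sigma-d}}\sum_x\frac{\|D_xO\|}{(1+\dist(x,L))^\beta}.
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_t\cdots\tau_1$ with durations at most one. By Lemma~\ref{lem:maj}(a), $\tau_i$ has a first-order majorant $F^i$ with $|F^i|_w\le C$ for $w(u)=(1+u)^\sigma$. Let $a(x)$ be the maximum of $\|D_xA\|$ over all operators of the form
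\[
A=T_j\cdots T_1O,\qquad T_i=\tau_i\E_{Y_i},\qquad Y_i\subset\Lambda,\qquad0\le j\le t .
\]
Fix such an $A$, a site $x$, and $\ell\ge1$. Let $B_i$ be the ball of radius $(j-i)\ell$ about $x$. The operators $A_0:=O$ and $A_i:=T_i\E_{B_{i-1}}A_{i-1}$ are of the same form, and
\[
A=\sum_{i=0}^jT_j\cdots T_{i+1}D_{B_i}A_i+\E_{\{x\}}A_j .
\]
Hence $\|D_xA\|\le2\sum_i\|D_{B_i}A_i\|$. Apply \eqref{basic} and \eqref{maj}, noting that $D_y\E_{B_{i-1}}=0$ for $y\in B_{i-1}$. With $r:=t\ell$ we obtain
\[
a(x)\le2\sum_{|z-x|\le r}\Big(\|D_zO\|+\sum_{i=1}^t\sum_{|y-z|>\ell}F^i(z,y)\,a(y)\Big).
\]
Let $f(x):=(1+\dist(x,L)/r)^{-\beta}$. In this sum $f(x)\le Cf(z)$ and $f(z)\le(2|y-z|/\ell)^\sigma f(y)$. Therefore
\[
\sum_xf(x)a(x)\le Cr^d\sum_zf(z)\|D_zO\|+Cr^dt\,\ell^{-\sigma}\sum_yf(y)a(y).
\]
For $\ell=C't^{(d+1)/(\sigma-d)}$ with $C'$ large, the last term can be absorbed on the left. Finally, $f$ and $(1+\dist(\cdot,L))^{-\beta}$ differ by at most a factor $r^\beta$, and $r=C't^{(\sigma+1)/(\sigma-d)}$.
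\end{proof}

\section{The dynamics preserves the decay exponent}\label{app:B}

Let $\ell\ge1$ and $\hat\rho_L:=1+(\rho_L-1)/\ell$. For a non-negative function $\mu$ on subsets of $\Lambda$ put
\[
|\mu|_n:=\sup_x\sum_{X\ni x}|X|^n\hat\rho_L(X)^\sigma\mu(X),
\]
and let $|\mu|_n'$ be the same quantity for $L=\Lambda$. Define $(\mu\star\nu)(W)$ as the sum of $\mu(X)\nu(Y)$ over all overlapping $X,Y$ with union $W$. Use \eqref{rho}, distinguish whether $x\in X$ or $x\in Y$, and sum over a point of $X\cap Y$. This gives
\begin{equation}\label{star}
|\mu\star\nu|_n\le2\,|\mu|_{n+1}|\nu|'_{n+1}.
\end{equation}
For $\ell=1$ it yields the commutator bound
\begin{equation}\label{commbound}
\|[G,A]\|_{\sigma,n,L}\le4\,\|G\|_{\sigma,n+1}\|A\|_{\sigma,n+1,L}.
\end{equation}

The point of the next lemma is that the loss $\ell^{q_0}$ occurs only once, however many commutators there are.

\begin{lemma}\label{lem:word}
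Let $n,k\in\N_0$ and $q_0:=d(n+1)+\sigma$. There is a $p_0$ such that the following holds. Let $\tau_0,\dots,\tau_k$ be propagators of duration at most $t$ whose interactions vanish on sets of diameter greater than $2\ell$. Let $G_1,\dots,G_k$ be given by interactions that vanish on sets of diameter at most $\ell$. If all these interactions have $\|\cdot\|_{\sigma,p_0}\le C_0$, then
\[
\|\tau_k\ad_{G_k}\cdots\tau_1\ad_{G_1}\tau_0A\|_{\sigma,n,L}\le C\e^{Ct^\gamma}\,\ell^{\,q_0-k\sigma}\,\|A\|_{\sigma,p_0,L},
\]
with $C$ independent of $\ell$.
\end{lemma}

\begin{proof}
We work with finite families $\cY=(Y_\lambda,Z_\lambda)_\lambda$ of even operators $Y_\lambda$ and non-empty sets $Z_\lambda$. The operator $Y_\lambda$ need not be supported in $Z_\lambda$. Put $q:=q_0+1$ and
\[
u(\bx,Z):=\big(1+\max_i\dist(x_i,Z)/\ell\big)^q,\qquad
\mu_p(W):=\sum_\lambda\sum_{j=0}^p\ \sum_{\bx\in\Lambda^j:\,Z_\lambda\cup\bx=W}u(\bx,Z_\lambda)\,\|D_\bx Y_\lambda\| .
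\]
The term with $j=0$ is $\|Y_\lambda\|$. Set $[\cY]_{p,n}:=|\mu_p|_n$. The initial family $(\Phi_A(X),X)_X$ satisfies $[\cY]_{p,n}\le C\|\Phi_A\|_{\sigma,n+p,L}$.

\emph{Propagators.} Let $\tau\cY:=(\tau Y_\lambda,Z_\lambda)_\lambda$. As the range is at most $2\ell$, Lemma~\ref{lem:maj}(b) applies with constants independent of $\ell$. For the resulting majorant define
\[
\varkappa(W):=\Big(1+\frac{\diam W}\ell\Big)^q\sum_j\sum_{\bx\cup\{y\}=W}F_j(\bx,y).
\]
This function lives on sets of at most $p+1$ points, and $|\varkappa|'_n\le C\e^{Ct^\gamma}$ for every $n$.

In \eqref{maj} put $W_b:=\bx_b\cup\{y_b\}$. Each $W_b$ meets $Z\cup\by$, and $Z\cup\bx$ is contained in the union of these sets. Also $u(\bx,Z)\le u(\by,Z)\prod_b(1+\diam W_b/\ell)^q$. Since $|X|$ and $\hat\rho_L(X)$ are monotone in $X$, \eqref{star} gives
\[
[\tau\cY]_{p,n}\le C\sum_{i=0}^p\big|\mu_p\underbrace{\star\,\varkappa\star\cdots\star\varkappa}_{i\text{ factors}}\big|_n\le C\e^{Ct^\gamma}[\cY]_{p,n+p},
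\]
where the products are bracketed from the left.

\emph{Commutators.} Let $\ad_G\cY:=([\Phi_G(X),Y_\lambda],\,Z_\lambda\cup X)_{\lambda,X}$. In \eqref{Dcomm}, the set $Z\cup X\cup\bx$ is the union of $X$ and $Z\cup(y,\bx_{b^c})$, and these two sets overlap in $y$. Moreover $u(\bx,Z\cup X)\le u((y,\bx_{b^c}),Z)$, and at most $C|X|^p$ tuples $\bx$ correspond to given $X$ and $\bx_{b^c}$.

So the function $\mu_p$ of the new family is at most $C\mu_{p+1}\star\nu$, where $\nu(X)=|X|^p\|\Phi_G(X)\|$. On sets of diameter greater than $\ell$ we have $\hat\rho\le2\rho/\ell$. Hence
\[
[\ad_G\cY]_{p,n}\le C\ell^{-\sigma}[\cY]_{p+1,n+1}.
\]

Applying these two bounds in turn, we write the operator in the lemma as $\sum_\lambda Y_\lambda$ with
\[
[\cY]_{1,n}\le C\e^{Ct^\gamma}\ell^{-k\sigma}\|A\|_{\sigma,p_0,L}.
\]

\emph{Return to an interaction.} Let $r_j:=2^j\ell$ and $Z^j_\lambda:=(Z_\lambda)_{r_j}$. Telescoping with the maps $\E_{\Lambda\setminus Z^j_\lambda}$ gives a finite sum $Y_\lambda=\sum_{j\ge0}Y_{\lambda,j}$ with $Y_{\lambda,j}\in\cA^+_{Z^j_\lambda}$. By \eqref{basic},
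\[
\|Y_{\lambda,j}\|\le C2^{-jq}\Big(\|Y_\lambda\|+\sum_xu(x,Z_\lambda)\|D_xY_\lambda\|\Big).
\]
We have $|Z^j_\lambda|\le Cr_j^d|Z_\lambda|$ and $\rho_L(Z^j_\lambda)\le3r_j\hat\rho_L(Z_\lambda)$. If $x\in Z^j_\lambda$, then $Z_\lambda$ contains one of the at most $Cr_j^d$ sites within distance $r_j$ of $x$. Therefore
\[
\Big\|\sum_\lambda Y_\lambda\Big\|_{\sigma,n,L}\le C\sum_jr_j^{q_0}2^{-jq}\,[\cY]_{1,n}\le C\ell^{q_0}[\cY]_{1,n}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:decay}
For every $\sigma>0$ and $n$ there is a $p$ such that every propagator $\tau$ of duration $t$ with $\|\Phi\|_{\sigma,p}\le C_0$ satisfies
\[
\|\tau A\|_{\sigma,n,L}\le C\e^{Ct^\gamma}\|A\|_{\sigma,p,L}.
\]
\end{proposition}

\begin{proof}
Fix $k$ with $k\sigma>q_0$. Let $T_\ell$ be the sum of the terms of order less than $k$ in the Dyson expansion of $\tau$ in powers of the part of $\Phi$ with diameter greater than $\ell$. Then $T_\ell=\tau$ for $\ell\ge M$. By Lemma~\ref{lem:word}, $T_1$ satisfies the asserted bound.

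To compare $T_{2\ell}$ with $T_\ell$, multiply the terms with diameter in $(\ell,2\ell]$ by $z_1$, and those with larger diameter by $z_2$. Call the resulting propagator $\tau(z_1,z_2)$. Then
\[
T_\ell=\sum_{i+j<k}\frac{\partial_1^i\partial_2^j\tau(0,0)}{i!\,j!},\qquad T_{2\ell}=\sum_{j<k}\frac{\partial_2^j\tau(1,0)}{j!}.
\]
Taylor's formula in $z_1$ gives
\[
T_{2\ell}-T_\ell=\sum_{j<k}\int_0^1\frac{(1-z)^{k-j-1}}{j!\,(k-j-1)!}\,\partial_1^{k-j}\partial_2^j\tau(z,0)\,\dd z .
\]
Each derivative is a finite sum of time-ordered integrals of the expressions in Lemma~\ref{lem:word}, with exactly $k$ commutators. Hence
\[
\|(T_{2\ell}-T_\ell)A\|_{\sigma,n,L}\le C\e^{Ct^\gamma}\ell^{\,q_0-k\sigma}\|A\|_{\sigma,p,L}.
\]
This is summable over $\ell=1,2,4,\dots$
\end{proof}

\section{Local functions of the Liouvillian}\label{app:C}

Fix $0<\delta<g$, with $\delta$ at least the spectral width in case (A4)(ii). Fix also $1<s<1/\gamma$. Let $\theta$ be a real function of Gevrey class $s$ with $\theta=0$ on $(-\infty,\delta]$ and $\theta=1$ on $[g,\infty)$.

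For a function $\varphi$ on $\R$, the map $\varphi(\ad_H)$ multiplies the matrix element of an operator between eigenvalues $E_j$ and $E_k$ by $\varphi(E_j-E_k)$. Define
\begin{equation}\label{Idef}
\cI:=\varphi(\ad_H),\qquad\varphi(E):=\I\,\theta(|E|)/E,\qquad\varphi(0):=0 .
\end{equation}
Properties (I1) and (I2) are then immediate.

For this $\varphi$, and also for $\varphi=\theta$, the $j$-th derivative of $\varphi(E)/E^2$ has $L^1$-norm at most $C^{j+1}j!^s$. Integrating by parts and optimizing over $j$, we find $\varphi(E)/E^2=\int f(u)\e^{\I uE}\dd u$ with $|f(u)|\le C\e^{-c|u|^{1/s}}$. Consequently
\begin{equation}\label{filter}
\varphi(\ad_H)A=\int_\R f(u)\,\tau_u\big([H,[H,A]]\big)\,\dd u,\qquad\tau_u(A):=\e^{\I uH}A\,\e^{-\I uH}.
\end{equation}
Since $1/s>\gamma$, the function $|f(u)|\e^{C|u|^\gamma}$ is integrable for every $C$. So \eqref{commbound} and Proposition~\ref{prop:decay} show that $\cI$ maps $\cL_{\sigma,L}$ into itself.

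For the time derivatives we use
\[
\partial_t\,\tau_u(A)=\tau_u(\dot A)+\I\int_0^u\tau_{u-v}\big([\dot H,\tau_v(A)]\big)\,\dd v .
\]
By iteration, the $j$-th derivative of \eqref{filter} is a finite sum of integrals of compositions of boundedly many propagators and commutators. The commutators are with $H$ or its derivatives, and they are applied to $A$ or its derivatives. By \eqref{commbound} and Proposition~\ref{prop:decay}, each norm $\|\cdot\|_{\sigma,n,L}$ of the integrand in $u$ is at most $C|f(u)|(1+|u|)^j\e^{C|u|^\gamma}$. This proves (I3).

\end{document}
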